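\documentclass[11pt]{amsart}
\usepackage{amsfonts}
\usepackage{amsmath, amsthm}

\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\del}{\partial}
\newcommand{\grad}{\nabla}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\II}{\operatorname{II}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}

\title[Eigenvalue maximization with prescribed boundary and area]{Eigenvalue maximization for surfaces with prescribed boundary and area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix a finite collection of closed curves in $\R^3$.
We maximize Dirichlet eigenvalues among all embedded surfaces which span these curves and have area at most $A$, with no assumption of symmetry or topology.
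We give an exact formula for the least area needed to reach a given first eigenvalue.
If the Plateau problem has a nondegenerate solution which is unique and not planar, and $A$ is close to its area, then there is exactly one maximizing surface.
If $A$ is large, then there is none.
For every $k$, the supremum of the $k$-th eigenvalue is asymptotic to $(\log A)^2/4\rho_k^2$, where $\rho_k$ is a filling radius of the boundary.
\end{abstract}

\maketitle

\section{Introduction}

Fix a nonempty finite union $\Gamma$ of disjoint smooth simple closed curves in $\R^3$.
Let $\cS$ be the set of compact smoothly embedded surfaces with boundary $\Gamma$ and no closed components.
These surfaces may have any genus, and they need not be connected or orientable.
For $\Sigma$ in $\cS$, write $|\Sigma|$ for the area and
\[
	0 < \lambda_1(\Sigma) \le \lambda_2(\Sigma) \le \ldots
\]
for the Dirichlet eigenvalues.
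Let $A_0$ be the infimum of the area over $\cS$, and define
\[
	\Lambda_k(A) = \sup \Big\{ \lambda_k(\Sigma) : \Sigma \in \cS,\ |\Sigma| \le A \Big\}.
\]
A surface which attains $\Lambda_1(A)$ will be called a maximizer for $A$.

Our first theorem reduces the problem for $\lambda_1$ to one in which no eigenvalues appear.
For $\Sigma$ in $\cS$ and $\lambda>0$, define
\[
	M(\Sigma,\lambda) = \sup_h \int_\Sigma \cosh^2 \big( \sqrt{\lambda}\, h \big) \big( 1 - |\grad h|^2 \big) \,dS .
\]
The supremum is over Lipschitz functions $h$ on $\Sigma$ which vanish on $\Gamma$ and satisfy $|\grad h| \le 1$.

\begin{Theorem}
\label{formula}
For every $\lambda>0$,
\[
	\inf \Big\{ |\Sigma| : \Sigma \in \cS,\ \lambda_1(\Sigma) \ge \lambda \Big\} = \inf \Big\{ M(\Sigma,\lambda) : \Sigma \in \cS \Big\}.
\]
The equality remains true when both infima are restricted to one isotopy class.
\end{Theorem}

For a circle and large $\lambda$, we evaluate this in closed form in Lemma \ref{circle}.

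The second theorem concerns existence.
A surface $\Sigma_0$ in $\cS$ is the \emph{unique area minimizer mod $2$} if the symmetric difference of $\Sigma_0$ and the reduced boundary of $E$ has area greater than $|\Sigma_0|$, for every set $E$ of finite perimeter and finite positive volume.
Up to a null set, every other surface in $\cS$ is such a symmetric difference.
A two-sided minimal surface is \emph{strictly stable} if its Jacobi operator $L=-\Delta-|\II|^2$ has positive first Dirichlet eigenvalue.

\begin{Theorem}
\label{exist}
\textup{(a)} Assume that $\Gamma$ does not lie in a plane.
Assume that $\cS$ contains a connected, two-sided, strictly stable surface $\Sigma_0$ which is the unique area minimizer mod $2$.
Then there is an $\epsilon>0$ such that, for each $A$ in $[A_0,A_0+\epsilon)$, there is exactly one maximizer.

\textup{(b)} Let $\Gamma$ be arbitrary, with length $|\Gamma|$, and contained in a ball of radius $R$.
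If $A > R\,|\Gamma|$, then there is no maximizer.
\end{Theorem}

The third theorem treats every eigenvalue.
Let $\rho_k$ be the infimum of the numbers $r$ for which there are a surface $\Sigma$ in $\cS$ and a set $P \subset \R^3$ of at most $k-1$ points, such that $\Sigma$ lies within distance $r$ of $\Gamma \cup P$.
Thus $\rho_1$ is the mod $2$ filling radius of $\Gamma$ in $\R^3$, in the sense of Gromov \cite{G}.
Each $\rho_k$ is positive, because $k-1$ small balls cannot meet all of $k$ disjoint meridians of $\Gamma$.

\begin{Theorem}
\label{asymp}
For every $\Gamma$ and every $k \ge 1$,
\[
	\lim_{A \to \infty} \frac{\Lambda_k(A)}{(\log A)^2} = \frac{1}{4\rho_k^2}.
\]
\end{Theorem}

The starting point for these results is a theorem of Ariturk \cite{A1}, in which $\Gamma$ consists of two coaxial circles.
He proved that $\lambda_1$ attains a maximum among surfaces of revolution, with no bound on the area, and that the maximizer is unique when the circles are close.
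He also observed that some surfaces without symmetry have a larger eigenvalue.
In later papers he treated higher eigenvalues of symmetric surfaces \cite{A2,A3}, and showed that the maximizing surfaces of revolution converge to the area minimizing catenoid, when this is the unique minimizer, as the index grows \cite{A4}.

Our theorems describe what happens to his problem when the symmetry is dropped.
Suppose the circles meet a half-plane bounded by their axis at $p$ and $q$, and let $R$ be the larger radius.
A truncated cone or a pair of discs shows that $2\rho_1 \le \min \{ |p-q|, 2R \}$.
A loop in the half-plane which links the larger circle gives the reverse inequality.
Therefore $\lambda_1$ is unbounded on $\cS$, and
\[
	\Lambda_1(A) \sim \bigg( \frac{\log A}{\min \{ |p-q|, 2R \}} \bigg)^2 .
\]
If the circles are close together and not coplanar, then Theorem \ref{exist}(a) applies.
Indeed, slicing by half-planes shows that the thin catenoid is the unique area minimizer mod $2$, and it is strictly stable because it is thin.
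For $A$ near $A_0$, the maximizer among all surfaces is then unique, so it is a surface of revolution.
We do not determine the value of $A$ at which maximizers cease to exist.

On a closed surface, the eigenvalues are bounded in terms of the area and the genus, by work of Hersch \cite{H}, Yang and Yau \cite{YY}, and Korevaar \cite{Ko}.
Colbois, Dryden, and El Soufi used the theorem of Nash \cite{N} and Kuiper \cite{Ku} to produce closed hypersurfaces with large eigenvalues \cite{CDE}.
We use an elementary form of the same corrugations.
The duality in Theorem \ref{formula} is modeled on mass optimization and the reinforcement of membranes \cite{BB,BOV,BM}.
There the domain is fixed, and the added material contributes only stiffness.
The upper bound in Theorem \ref{asymp} uses exponential weights as in Agmon \cite{Ag} and Brooks \cite{Br}, and a deformation in the style of Federer and Fleming \cite{FF}.
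The lower bound uses surfaces built from expander graphs, an idea of Buser \cite{Bu}.
White showed that a strictly stable extremal of an elliptic integrand is minimizing in a neighborhood \cite{W}, and Inauen and Marchese made this quantitative \cite{IM}.
We need a version which is global and uniform in the integrand, and we prove it directly.

The rest of this section reduces the theorems to lemmas.
For $f$ in $H_0^1(\Sigma)$, write
\[
	q_\lambda(f) = |\grad f|^2 - \lambda f^2 .
\]
If $f = \lambda^{-1/2} \sinh(\sqrt{\lambda}\, h)$, then
\begin{equation}
\label{sinh}
	1 - q_\lambda(f) = \cosh^2 \big( \sqrt{\lambda}\, h \big) \big( 1 - |\grad h|^2 \big).
\end{equation}
So $M(\Sigma,\lambda)$ is the supremum of $\int_\Sigma (1-q_\lambda(f))$ over all $f$ in $H_0^1(\Sigma)$ with $q_\lambda(f) \le 1$ almost everywhere.

\begin{Lemma}
\label{wrinkle}
Let $\Sigma$ be in $\cS$, with induced metric $g_0$.
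Let $g$ be a bounded measurable metric on $\Sigma$ with $g \ge g_0$.
Then there are surfaces $\Sigma_j$ in $\cS$, isotopic to $\Sigma$ with $\Gamma$ fixed, whose areas converge to the area of $g$ and which satisfy
\[
	\liminf_{j \to \infty} \lambda_k(\Sigma_j) \ge \lambda_k(g)
\]
for every $k$.
\end{Lemma}

This lemma is the source of all our lower bounds.
We mostly apply it to metrics which stretch $\Sigma$ along the level curves of a function.
Such a stretching acts like a weight.
A \emph{weight} on $\Sigma$ is a bounded measurable function $w \ge 1$, and we set
\[
	\lambda_1(\Sigma,w) = \inf \bigg\{ \frac{\int_\Sigma w |\grad f|^2}{\int_\Sigma w f^2} : f \in H_0^1(\Sigma),\ f \neq 0 \bigg\}.
\]

\begin{Lemma}
\label{dual}
If $B > M(\Sigma,\lambda)$, then there is a weight $w$ with $\int_\Sigma w \le B$ and $\lambda_1(\Sigma,w) \ge \lambda$.
\end{Lemma}

The proof is a separation argument.
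Together these two lemmas give Theorem \ref{formula}.
They also provide the variations which prove Theorem \ref{exist}(b).

\begin{Lemma}
\label{global}
Under the assumptions of Theorem \ref{exist}\textup{(a)}, there is a continuous family of surfaces $\Sigma_t$ in $\cS$, defined for small $t \ge 0$ and starting at $\Sigma_0$, with $|\Sigma_t|>A_0$ for $t>0$.
Moreover, there are smooth functions $\phi_t$ on $\R^3$, vanishing on $\Gamma$, with the following property.
If $\lambda=\lambda_1(\Sigma_t)$ and $\Sigma$ is any surface in $\cS$ other than $\Sigma_t$, then
\[
	|\Sigma| - t \int_\Sigma q_\lambda(\phi_t) \,dS > |\Sigma_t| .
\]
\end{Lemma}

This implies Theorem \ref{exist}(a).
If $\Sigma \neq \Sigma_t$ and $\lambda_1(\Sigma) \ge \lambda_1(\Sigma_t)$, then the integral is nonnegative, so $|\Sigma|>|\Sigma_t|$.
Hence $\Sigma_t$ is the only maximizer for $A=|\Sigma_t|$, and these areas fill an interval $[A_0,A_0+\epsilon)$.
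To prove the lemma, we construct $\Sigma_t$ as a critical point of $|\Sigma|-t\lambda_1(\Sigma)$ and extend its eigenfunction to $\R^3$.
The left side of the inequality is then an anisotropic area, for which we construct a calibration.

\begin{Lemma}
\label{upper}
Let $0<\epsilon<\rho_k/13$.
There is an absolute constant $C$ such that, if $\Sigma$ is in $\cS$ and $\lambda_k(\Sigma) \ge \kappa^2 + C\epsilon^{-2}$ with $\kappa>0$, then
\[
	|\Sigma| \ge \frac{\epsilon^2}{12} \, e^{2\kappa(\rho_k-13\epsilon)} .
\]
\end{Lemma}

\begin{Lemma}
\label{lower}
Let $r>\rho_k$ and $\eta>0$.
There is a constant $C$ such that, for every large $\kappa$, some $\Sigma$ in $\cS$ satisfies
\[
	|\Sigma| \le C e^{2\kappa r}, \qquad \lambda_k(\Sigma) \ge \frac{\kappa^2-1}{(1+\eta)^2}.
\]
\end{Lemma}

Theorem \ref{asymp} follows from these two lemmas by letting $\epsilon \to 0$, $r \to \rho_k$, and $\eta \to 0$.
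The surfaces in Lemma \ref{lower} are wrinkled, with a density that grows exponentially toward $\Gamma$ and toward $k-1$ points.
Near each of those points we attach many handles.
This imitates a Dirichlet condition at the cost of one eigenvalue.

\section{Wrinkled Surfaces}

This section contains the proof of Lemma \ref{wrinkle} and the passage from weights to metrics.

\begin{proof}[Proof of Lemma \ref{wrinkle}]
Suppose first that metrics $g_j$ lie between two fixed positive multiples of $g_0$ and converge to $g$ in measure.
Then their areas converge.
Take the first $k$ orthonormal eigenfunctions of each $g_j$.
Along a subsequence they converge weakly in $H_0^1$ and strongly in $L^2$, and the limits are orthonormal for $g$.
The Dirichlet energy of each linear combination is lower semicontinuous, because the square roots of the coefficient matrices converge boundedly in measure.
Therefore $\liminf \lambda_k(g_j) \ge \lambda_k(g)$.
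It now suffices to approximate $g$ in this sense by induced metrics.

Cover most of the interior of $\Sigma$ by small disjoint coordinate squares, and replace $g-g_0$ by its average on each square.
A constant nonnegative quadratic form is a sum of two squares of linear forms.
After multiplying by cutoff functions, we see that $g$ is a bounded limit in measure of metrics
\begin{equation}
\label{primitive}
	g_0 + \sum_{i=1}^m \chi_i^2 \, d\ell_i^2 .
\end{equation}
Here $\chi_i$ is smooth and compactly supported in a coordinate square, and $\ell_i$ is a nonconstant linear function of the coordinates.

Consider one term $\chi^2 d\ell^2$.
Let $\iota$ be an embedding of $\Sigma$, and let $\nu$ be a unit normal to $\iota$ over the square.
Let $Z$ be a smooth periodic function with $|Z'| \le 1$, and with $|Z'|=1$ outside a small fraction of each period.
Define
\[
	\iota_N = \iota + N^{-1} \chi \, Z(N\ell) \, \nu .
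\]
For large $N$, this is a normal graph of small height, so it is an embedding isotopic to $\iota$.
Its induced metric exceeds that of $\iota$ by
\[
	\chi^2 Z'(N\ell)^2 \, d\ell^2 + O(N^{-1}).
\]
Add the $m$ terms one at a time, choosing each $N$ after the preceding embedding is fixed.
The final metric lies between $g_0/2$ and twice \eqref{primitive}, and it is as close to \eqref{primitive} in measure as we wish.
\end{proof}

Given a weight $w$ and a function $v$ in $H^1$, let $e$ be a measurable unit vector field which equals $\grad v/|\grad v|$ wherever $\grad v \neq 0$.
Let $g_{w,v}$ be the metric for which $e$ and $e^\perp$ are orthogonal and have lengths $1$ and $w$.
Then $g_{w,v} \ge g_0$, the area element is $w\,dS$, and the Dirichlet energy of $f$ is
\begin{equation}
\label{energy}
	\int \Big( (e \cdot \grad f)^2 + w^{-2} (e^\perp \cdot \grad f)^2 \Big) w \,dS .
\end{equation}

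\begin{Lemma}
\label{weights}
Let $w$ be a weight on $\Sigma$.
There are surfaces $\Sigma_j$ in $\cS$, isotopic to $\Sigma$, such that
\[
	\lim_{j \to \infty} |\Sigma_j| = \int_\Sigma w, \qquad \liminf_{j \to \infty} \lambda_1(\Sigma_j) \ge \lambda_1(\Sigma,w).
\]
\end{Lemma}

\begin{proof}
On each component, let $v$ be the first eigenfunction of the weighted problem.
It is positive in the interior.
Since $e^\perp \cdot \grad v=0$, formula \eqref{energy} shows that $v$ is an eigenfunction of $g_{w,v}$ with the same eigenvalue.
It is a first eigenfunction, because it is positive.
So $\lambda_1(g_{w,v})=\lambda_1(\Sigma,w)$, and Lemma \ref{wrinkle} applies.
\end{proof}

\section{Least Area}

Here we prove Lemma \ref{dual} and Theorem \ref{formula}, and then compute an example.

\begin{proof}[Proof of Lemma \ref{dual}]
Write $q=q_\lambda$.
Note that $B>|\Sigma|$, since $h=0$ is admissible.
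For $K \ge 1$, let $W_K$ be the set of weights with $w \le K$ and $\int w \le B$.
It is convex and weak-$*$ compact.

Suppose the lemma is false.
Then for each $w$ in $W_K$ there is an $f$ with $\int w q(f)<0$.
By compactness, finitely many functions $f_1,\ldots,f_m$ suffice for all of $W_K$.
The set of vectors $\big( \int w q(f_i) \big)_i$ is then compact, convex, and disjoint from the closed nonnegative orthant.
Separating these sets gives $t_i \ge 0$ such that
\[
	\sum_i t_i \int_\Sigma w q(f_i) < 0
\]
for every $w$ in $W_K$.
Let $f_K = (\sum t_i f_i^2)^{1/2}$.
By the Cauchy-Schwarz inequality, $q(f_K) \le \sum t_i q(f_i)$.
So $\int w q(f_K)<0$ for every $w$ in $W_K$.

Normalize $f_K$ in $L^2$.
The choice $w=1$ bounds these functions in $H_0^1$.
As $K \to \infty$, a subsequence converges weakly to some $f \ge 0$ with $L^2$ norm one.
By lower semicontinuity, $\int w q(f) \le 0$ for every weight with $\int w \le B$.
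Let $s$ be the essential supremum of $q(f)$.
Concentrating $w-1$ where $q(f)$ is nearly largest shows that $s$ is finite and
\[
	\int_\Sigma q(f) + \big( B-|\Sigma| \big) s \le 0 .
\]
If $s \le 0$, then the functions $\log(1+f/\delta)$ in $H_0^1$ have gradient at most $\sqrt{\lambda}$ for all $\delta>0$.
This contradicts the Poincar\'e inequality as $\delta \to 0$.
So we may scale $f$ to make $s=1$.
Then
\[
	B \le \int_\Sigma \big( 1-q(f) \big) \le M(\Sigma,\lambda),
\]
contrary to the choice of $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}]
If $\lambda_1(\Sigma) \ge \lambda$, then $\int q_\lambda(f) \ge 0$ for all $f$ in $H_0^1(\Sigma)$.
Hence $M(\Sigma,\lambda) \le |\Sigma|$.

Conversely, let $\Sigma$ be any surface in $\cS$ and let $B>M(\Sigma,\lambda)$.
The admissible functions $h$ are uniformly bounded, so $M$ is continuous in $\lambda$.
Choose $\lambda'>\lambda$ and $B'$ with $M(\Sigma,\lambda')<B'<B$.
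By Lemmas \ref{dual} and \ref{weights}, some surface isotopic to $\Sigma$ has area less than $B$ and first eigenvalue greater than $\lambda$.
\end{proof}

In the next lemma, $J_0$ and $J_1$ are Bessel functions, and $j_0$ is the first positive zero of $J_0$.

\begin{Lemma}
\label{circle}
Let $\Gamma$ be a unit circle and let $\kappa$ be sufficiently large.
Let $a$ in $(0,j_0/\kappa)$ satisfy
\[
	\frac{J_1(\kappa a)}{J_0(\kappa a)} = \coth \big( \kappa(1-a) \big).
\]
Then
\[
	\inf \Big\{ |\Sigma| : \Sigma \in \cS,\ \lambda_1(\Sigma) \ge \kappa^2 \Big\} = \pi a^2 + \frac{\pi a}{\kappa} \sinh \big( 2\kappa(1-a) \big).
\]
\end{Lemma}

\begin{proof}
Write $q=q_{\kappa^2}$, and let $D$ be the flat disc, with radial coordinate $r$.
As $\kappa \to \infty$, the number $\kappa a$ tends to the first positive solution of $J_1=J_0$, which lies in $(1.4,1.5)$.
For $a \le r \le 1$, define
\[
	f = \frac{\sinh(\kappa(1-r))}{\kappa}, \qquad w = \frac{a \cosh^2(\kappa(1-a))}{r \cosh^2(\kappa(1-r))}.
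\]
For $r \le a$, let $w=1$ and let $f$ be the multiple of $J_0(\kappa r)$ which makes $f$ continuous.
By the choice of $a$, the function $f$ is $C^1$.
Direct computation gives $\dv(w\grad f)+\kappa^2 w f=0$.

The denominator of $w$ decreases on $[a,1-1/\kappa]$ and is at most $\cosh^2 1$ on $[1-1/\kappa,1]$.
So $w \ge 1$ for large $\kappa$.
Since $f$ is positive, $\lambda_1(D,w)=\kappa^2$.
We have $q(f)=1$ for $r \ge a$.
Also $q(f) \le 1$ for $r \le a$, because $J_1^2-J_0^2$ is increasing on $[0,1.5]$.
Thus $(w-1)(1-q(f))=0$, and
\[
	\int_D \big( 1-q(f) \big) = \int_D w \big( 1-q(f) \big) = \int_D w .
\]
For any $u$ in $H_0^1(D)$ with $q(u) \le 1$, we have $\int (1-q(u)) \le \int w(1-q(u)) \le \int w$.
Therefore $M(D,\kappa^2)=\int_D w$, and this integral equals the expression in the lemma.

Now let $\Sigma$ be in $\cS$.
Extend $f$ by zero and pull it back to $\Sigma$ by orthogonal projection.
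This does not increase $q(f)$.
Every line perpendicular to $D$ through an interior point links $\Gamma$, so it meets $\Sigma$.
Hence $M(\Sigma,\kappa^2) \ge \int_D (1-q(f))$, and Theorem \ref{formula} completes the proof.
\end{proof}

\section{Existence and Uniqueness}

The goal of this section is Lemma \ref{global}, and we assume the hypotheses of Theorem \ref{exist}(a) throughout.

We first record the variational formulas, which hold for any connected surface \cite{B}.
Let $\phi$ be the first eigenfunction, normalized in $L^2$, with eigenvalue $\lambda$.
Along a vector field $X$ which vanishes on the boundary,
\begin{equation}
\label{variation}
\begin{split}
	\delta |\Sigma| &= \int_\Sigma \dv_\Sigma X, \\
	\delta \lambda_1 &= \int_\Sigma q_\lambda(\phi) \dv_\Sigma X - 2 \langle D_{\grad \phi} X, \grad \phi \rangle .
\end{split}
\end{equation}
Let $\II(\xi,\xi)=\langle D_\xi \nu,\xi \rangle$ and let $H$ be its trace.
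Taking $X$ normal, we see that $\Sigma$ is critical for $|\Sigma|-t\lambda_1(\Sigma)$ exactly when
\begin{equation}
\label{EL}
	\big( 1-t\,q_\lambda(\phi) \big) H + 2t \II(\grad \phi,\grad \phi) = 0 .
\end{equation}

\begin{Lemma}
\label{branch}
For small $t \ge 0$, there is a solution $\Sigma_t$ of \eqref{EL} which is the normal graph over $\Sigma_0$ of a smooth function $u_t$ vanishing on $\Gamma$.
The functions $u_t$ depend continuously on $t$ in $C^\infty$, and $u_0=0$.
If $t>0$, then $|\Sigma_t|>A_0$.
\end{Lemma}

\begin{proof}
Fix $\alpha$ in $(0,1)$, and let $u$ in $C^{2,\alpha}(\Sigma_0)$ be small and vanish on $\Gamma$.
The first eigenvalue of the graph of $u$ is simple.
So it and its positive normalized eigenfunction, taken in $C^{2,\alpha}$, depend smoothly on $u$.
The left side of \eqref{EL} is therefore a smooth function of $(u,t)$ with values in $C^{0,\alpha}$.
Its derivative in $u$ at $(0,0)$ is the Jacobi operator $L$, which is invertible.
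The implicit function theorem gives $u_t$.
For small $t$, equation \eqref{EL} is quasilinear and elliptic in $u$, with coefficients depending on $u$, $\phi$, and their first derivatives.
Applying Schauder estimates alternately to $u$ and $\phi$ bounds both in every $C^m$, uniformly in $t$.

Suppose that $|\Sigma_t|=A_0$ for some $t>0$.
Then $\Sigma_t=\Sigma_0$, so $\II(\grad \phi,\grad \phi)=0$ on $\Sigma_0$.
Since $\Sigma_0$ is minimal and not planar, its interior umbilic points are isolated.
Let $\gamma$ be a component of a positive regular level set of $\phi$ which contains no umbilic point.
Near each point of $\gamma$ there are coordinates in which the metric is $e^{2\omega}(dx^2+dy^2)$ and $\II=\pm 2\,dx\,dy$.
The gradient of $\phi$ is an asymptotic direction, so we may assume that $\phi$ depends only on $x$.
The equation $-\phi''=\lambda e^{2\omega}\phi$ shows that $\omega$ also depends only on $x$.
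Thus $\gamma$ has zero normal curvature, constant geodesic curvature, and constant nonzero geodesic torsion.
Such a curve is a helix or a line.
This is impossible, because $\gamma$ is closed.
\end{proof}

Write $\lambda_t=\lambda_1(\Sigma_t)$.
Extend the normalized eigenfunction of $\Sigma_t$ to a smooth function $\phi_t$ on $\R^3$, supported in a fixed ball, with each $C^m$ norm bounded independently of $t$.
Define
\[
	F_t(x,\nu) = |\nu| \Big( 1 + t\lambda_t \phi_t^2 - t|D\phi_t|^2 \Big) + t \, \frac{(\nu \cdot D\phi_t)^2}{|\nu|}.
\]
As $t \to 0$, this converges smoothly to $1$ on $|\nu|=1$.
So for small $t$, it is an even convex function of $\nu$ and lies between $|\nu|/2$ and $2|\nu|$.
For a rectifiable set $T$ with unit normal $\nu$, let $F_t(T)=\int_T F_t(x,\nu)$.
If $\Sigma$ is in $\cS$, then
\[
	F_t(\Sigma) = |\Sigma| - t \int_\Sigma q_{\lambda_t}(\phi_t).
\]
In particular, $F_t(\Sigma_t)=|\Sigma_t|$.
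When $\Sigma_t$ is deformed with $\Gamma$ fixed, the change in the restriction of $\phi_t$ does not affect this integral to first order, because $\phi_t$ is an eigenfunction.
So the first variation of $F_t$ is $\delta|\Sigma|-t\,\delta\lambda_1$, and $\Sigma_t$ is stationary for $F_t$.

Let $U_\delta$ be the open $\delta$-neighborhood of $\Sigma_0$.
We identify rectifiable chains mod $2$ with rectifiable sets, so that addition is symmetric difference.

\begin{Lemma}
\label{calibrate}
There is a $\delta>0$ such that the following holds for all small $t$.
If $T \neq \Sigma_t$ is a rectifiable chain mod $2$ with boundary $\Gamma$ and compact support in $U_\delta$, then $F_t(T)>F_t(\Sigma_t)$.
\end{Lemma}

\begin{proof}
Let $\psi$ solve $L\psi=1$ on $\Sigma_0$ with $\psi=1$ on $\Gamma$.
By strict stability, $\psi$ is positive.
Extend $\Sigma_0$ slightly past $\Gamma$ as a smooth surface.
Extend $\psi$ and $u_t$ to it, so that $u_t \to 0$ smoothly.
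For small $|s|$, the normal graphs of $u_t+s\psi$ foliate a fixed neighborhood of $\Sigma_0$.
Let $n$ be the unit normal of the leaves, and let $S$ be the leaf $s=0$, which contains $\Sigma_t$.
Define
\[
	X = D_\nu F_t(x,n).
\]
Since $F_t$ is even, convex, and homogeneous, $|X \cdot \nu| \le F_t(x,\nu)$ for all $\nu$, and $X \cdot n=F_t(x,n)$.
It follows that $F_t$ and the flux of $X$ have the same first variation at a leaf.
Therefore $\dv X=0$ on $\Sigma_t$.

When $t=0$, we have $X=n$, and $\dv X$ is the mean curvature of the leaves.
Its derivative in the direction $X$ equals $L\psi/\psi>0$ on $\Sigma_0$.
By continuity, there is a $c>0$ such that
\[
	X \cdot D(\dv X) \ge c
\]
on a fixed neighborhood of $\Sigma_0$, for all small $t$.
Choose $\delta$ so small that, for all small $t$, each point of $U_\delta$ is reached from a unique point $y$ of $S$ by flowing along $X$ for a time $\sigma$, within this neighborhood.
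We may also assume that the complement of $U_\delta$ is connected.
Define
\[
	\beta = \frac{1}{c} \Big( \dv X(y) + \frac{c\sigma}{2} \Big)^2, \qquad Y = e^{-\beta} X .
\]
Then $|Y \cdot \nu| \le F_t(x,\nu)$, and $Y=X$ on $\Sigma_t$.
Moreover,
\[
	\dv Y = e^{-\beta} \Big( \dv X - \dv X(y) - \frac{c\sigma}{2} \Big),
\]
which is positive where $\sigma>0$ and negative where $\sigma<0$.

The cycle $T+\Sigma_t$ is the reduced boundary of a bounded set $E$ of positive volume.
Since the complement of $U_\delta$ is connected, $E$ is compactly contained in $U_\delta$.
Let $\theta_+$ and $\theta_-$ be the traces on $S$ of the characteristic function of $E$ from the two sides.
Apply the divergence theorem to $\pm Y$ on $E \cap \{ \pm \sigma>0 \}$ and add the results.
Since $Y \cdot n>0$ on $S$, we obtain
\[
	0 < \int_E |\dv Y| \le F_t(T \setminus S) - \int_{\Sigma_t} (\theta_+ + \theta_-) F_t .
\]
The chain $T$ contains almost every point of $\Sigma_t$ where $\theta_+=\theta_-$.
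Therefore
\[
	F_t(T) \ge F_t(T \setminus S) + \int_{\Sigma_t} \big( 1-|\theta_+ - \theta_-| \big) F_t > F_t(\Sigma_t). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{global}]
Let $\delta$ be as in Lemma \ref{calibrate}.
Suppose that $\Sigma$ is in $\cS$ and $F_t(\Sigma) \le F_t(\Sigma_t)$.
It suffices to show that $\Sigma \subset U_\delta$ when $t$ is small.

We claim that the area of $\Sigma \setminus U_{\delta/8}$ tends to zero with $t$, uniformly over such surfaces.
Take a sequence of them with $t \to 0$.
Their areas tend to $A_0$.
Each differs from $\Sigma_0$ by the boundary of a set, and these sets have bounded perimeter and volume.
A subsequence of the sets converges locally in measure.
The mass of chains mod $2$ is lower semicontinuous on open sets \cite{Fl}.
Since $\Sigma_0$ is the unique minimizer, the limit set is null.
By lower semicontinuity again, the area inside $U_{\delta/8}$ has lower limit at least $A_0$.
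This proves the claim.

Let $\zeta$ be a smooth function with $|D\zeta| \le 1$ which differs from $\dist(\cdot,\Sigma_0)$ by less than $\delta/8$.
For $r$ in $[\delta/4,\delta/2]$, let $m(r)$ be the area of $\Sigma \cap \{ \zeta>r \}$, and let $\ell(r)$ be the length of $\Sigma \cap \{ \zeta=r \}$.
Then $m(\delta/4)$ is small, and $m' \le -\ell$ almost everywhere.
If $m$ vanishes somewhere, then $\Sigma \subset U_\delta$.

Otherwise, there is a regular value $r$ with $8\ell(r)^2<m(r)$.
Indeed, if there were none, then $(\sqrt{m})' \le -1/(2\sqrt{8})$ almost everywhere, which is impossible when $m(\delta/4)$ is small.
Remove $\Sigma \cap \{ \zeta>r \}$, and fill each curve of $\Sigma \cap \{ \zeta=r \}$ with the cone from one of its points.
The cones have total area at most $\ell(r)^2$, and they lie in $U_\delta$ because $\ell(r)$ is small.
The resulting chain $T$ satisfies
\[
	F_t(T) \le F_t(\Sigma) - \frac{m(r)}{2} + 2\ell(r)^2 < F_t(\Sigma_t).
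\]
This contradicts Lemma \ref{calibrate}.
\end{proof}

\section{Nonexistence}

We now return to an arbitrary boundary $\Gamma$.
Comparison with wrinkled surfaces bounds the gradient of the eigenfunction of a maximizer, in terms of a Lagrange multiplier.
A dilation identity then bounds the area.

\begin{proof}[Proof of Theorem \ref{exist}\textup{(b)}]
Let $\Sigma$ be a maximizer for $A$, and write $\lambda=\lambda_1(\Sigma)$ and $q=q_\lambda$.
Let $\phi_1,\ldots,\phi_m$ be the normalized first eigenfunctions of those components whose first eigenvalue is $\lambda$, extended by zero.
Let $X$ be a vector field vanishing on $\Gamma$, and let $w \ge 0$ be a bounded function.
Move $\Sigma$ along $X$ for a time $s \ge 0$, and give it the weight $1+sw$.
By \eqref{variation}, the derivatives at $s=0$ of the weighted area and of the $m$ weighted eigenvalues are
\[
\begin{split}
	a &= \int_\Sigma \dv_\Sigma X + w, \\
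	b_i &= \int_\Sigma q(\phi_i) \big( \dv_\Sigma X + w \big) - 2 \langle D_{\grad \phi_i} X, \grad \phi_i \rangle .
\end{split}
\]
By the Hopf lemma, $q(\phi_i)>0$ near the boundary of its component.
Taking $X=0$ and $w$ supported near $\Gamma$ can therefore make every $b_i$ positive.
By Lemma \ref{weights} and maximality, it follows that $|\Sigma|=A$.

For the same reason, no choice of $X$ and $w$ makes $a$ negative and every $b_i$ positive.
The vectors $(a,b_1,\ldots,b_m)$ form a convex cone.
So there are $t_0,\ldots,t_m \ge 0$, not all zero, such that $t_0 a \ge \sum t_i b_i$ for all $X$ and $w$.
Let $\phi=\sum \sqrt{t_i}\,\phi_i$.
Taking $X=0$ gives $q(\phi) \le t_0$.
The Hopf lemma then forces $t_0>0$, and we normalize $t_0=1$.
In particular, $|\grad \phi| \le 1$ on $\Gamma$.

Taking $w=0$ and using both $X$ and $-X$ gives
\[
	\int_\Sigma \big( 1-q(\phi) \big) \dv_\Sigma X + 2 \langle D_{\grad \phi} X, \grad \phi \rangle = 0 .
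\]
Place the origin at the center of the ball containing $\Gamma$.
Let $X$ be the position vector $x$, cut off in a collar of $\Gamma$ whose width tends to zero.
If $\mu$ is the outward conormal, then in the limit
\[
	\int_\Sigma \big( 2+2\lambda \phi^2 \big) = \int_\Gamma \big( 1+|\grad \phi|^2 \big) \, x \cdot \mu \le 2R\,|\Gamma| .
\]
Hence $A=|\Sigma| \le R\,|\Gamma|$.
\end{proof}

\section{Surfaces of Large Area}

It remains to prove Lemmas \ref{upper} and \ref{lower}.
We first show that a definite amount of area must lie far from $\Gamma \cup P$.

\begin{Lemma}
\label{far}
Let $\Sigma$ be in $\cS$, let $P$ have at most $k-1$ points, and let $d=\dist(\cdot,\Gamma \cup P)$.
If $t=\rho_k-10\epsilon>0$ with $\epsilon>0$, then $\Sigma \cap \{ d>t \}$ has area at least $\epsilon^2/3$.
\end{Lemma}

\begin{proof}
Assume the area is smaller.
Then the projection of this set to each coordinate plane has area less than $\epsilon^2/3$.
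By averaging, some translate of the cubical grid of side $\epsilon$ has all its edges disjoint from the set.
Let $W$ be the union of the closed cubes contained in $\{ d>t \}$.
It contains $\{ d>t+2\epsilon \}$ and is disjoint from $\Gamma$.
Every loop in $W$ is homotopic in $W$ to a loop of edges.
So every loop in $W$ has even intersection number with $\Sigma$.

Let $\zeta$ be a smooth function with $|\zeta-d|<\epsilon$.
Let $r$ in $(t+4\epsilon,t+5\epsilon)$ be a regular value of $\zeta$ and of its restriction to $\Sigma$.
The closed surface $\{ \zeta=r \}$ lies in $W$.
Therefore the regions into which $\Sigma$ divides it can be given two colors, so that the color changes across each curve of intersection.
Attach the regions of one color to $\Sigma \cap \{ \zeta \le r \}$.
Round the corners and discard any closed components.
The result is in $\cS$ and lies in $\{ d<t+7\epsilon \}$.
This contradicts the definition of $\rho_k$.
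\end{proof}

\begin{proof}[Proof of Lemma \ref{upper}]
Choose a locally finite family of smooth functions $\chi_j$ on $\R^3$, supported in open balls $B_j$ of radius $\epsilon$, with
\[
	\sum \chi_j^2 = 1, \qquad \sum |D\chi_j|^2 \le C\epsilon^{-2}.
\]
Call $B_j$ bad if it supports a function in $H_0^1(\Sigma)$ with Rayleigh quotient less than $\lambda_k(\Sigma)$.
A maximal disjoint family of bad balls has at most $k-1$ members.
Let $P$ be the set of their centers, and let $d=\dist(\cdot,\Gamma \cup P)$.
Every bad ball lies in $\{ d \le 3\epsilon \}$.
If $f$ in $H_0^1(\Sigma)$ vanishes on this set, then
\[
	\int_\Sigma |\grad f|^2 = \sum_j \int_\Sigma |\grad(\chi_j f)|^2 - \int_\Sigma f^2 \sum_j |\grad \chi_j|^2 \ge \kappa^2 \int_\Sigma f^2 .
\]
Let $t=\rho_k-10\epsilon$, and take $f=\kappa^{-1}\sinh(\kappa h)$, where
\[
	h = \min \big\{ (d-3\epsilon)_+,\ t-3\epsilon \big\}.
\]
By \eqref{sinh} and Lemma \ref{far},
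\[
	|\Sigma| \ge \int_\Sigma \cosh^2(\kappa h) \big( 1-|\grad h|^2 \big) \ge \frac{\epsilon^2}{3} \cosh^2 \big( \kappa(\rho_k-13\epsilon) \big). \qedhere
\]
\end{proof}

The construction for Lemma \ref{lower} has three ingredients.
The first replaces distance in $\R^3$ by distance along the surface.

\begin{Lemma}
\label{tubes}
Let $r>\rho_k$.
There are a surface $\Sigma$ in $\cS$ and distinct interior points $p_1,\ldots,p_{k-1}$, near which $\Sigma$ is planar, such that every point of $\Sigma$ has intrinsic distance less than $r$ from $\Gamma \cup \{ p_1,\ldots,p_{k-1} \}$.
\end{Lemma}

\begin{proof}
Fix $r'$ in $(\rho_k,r)$.
Choose $\Sigma'$ and $P$ with $\dist(\cdot,\Gamma \cup P)<r'$ on $\Sigma'$.
After a slight movement, $P$ is disjoint from $\Sigma'$.
Place a tiny sphere around each point of $P$.
Take a fine finite net in the interior of $\Sigma'$.
Join each point of the net, by a segment of length less than $r'$, either to one of the spheres or to an interior point of $\Sigma'$ very near $\Gamma$.

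We may assume the segments are transverse to $\Sigma'$ and to the spheres.
These surfaces cut them into finitely many arcs.
Perturb the arcs so that they are disjoint, endpoints included, and attach a thin tube along each one.
Discard the spheres which receive no tube.
Mark one point on each remaining sphere, and place any unused marked points elsewhere.
Flatten the surface near the marked points.
From any point we can reach $\Gamma$ or a marked point by following the tubes along one segment, with arbitrarily short detours.
\end{proof}

The second ingredient is a metric with large first eigenvalue and controlled area.

\begin{Lemma}
\label{funnel}
Let $(N,g_0)$ be a smooth compact surface in which every point is within distance $r$ of $\del N$.
There is a constant $C$ such that, for every $\kappa>0$, some bounded measurable metric $g \ge g_0$ has area at most $Ce^{2\kappa r}$ and satisfies $\lambda_1(g) \ge \kappa^2$.
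\end{Lemma}

\begin{proof}
Let $v$ solve $\Delta v=\kappa^2 v$ with $v=1$ on $\del N$, so that $0<v \le 1$.
Let $d$ be the distance to $\del N$.
The curvatures of $N$ and $\del N$ are bounded, so Laplacian comparison gives $\Delta d \le C_0$ in the barrier sense, for some $C_0>0$ \cite{Ka}.
Then $e^{-(\kappa+C_0)d}$ is a subsolution of the equation for $v$.
By the maximum principle \cite{C}, we have $v \ge e^{-(\kappa+C_0)r}$.
Thus
\[
	w = e^{2(\kappa+C_0)r} v^2
\]
satisfies $1 \le w \le e^{2(\kappa+C_0)r}$.
Let $g=g_{w,v}$.
For $f$ in $H_0^1(N)$, integration by parts gives
\[
	\int_N \big( |\grad v|^2+\kappa^2 v^2 \big) f^2 = -2 \int_N v f \, \grad v \cdot \grad f \le \int_N |\grad v|^2 f^2 + v^2 (e \cdot \grad f)^2 .
\]
Hence $\kappa^2 \int w f^2 \le \int w (e \cdot \grad f)^2$, and \eqref{energy} shows that $\lambda_1(g) \ge \kappa^2$.
\end{proof}

The third ingredient uses expanders.
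There is a $c>0$ such that, for every large even $m$, some $3$-regular graph on $m$ vertices satisfies
\begin{equation}
\label{expander}
	\sum_{vv'} (x_v-x_{v'})^2 \ge c \sum_v (x_v-\bar x)^2
\end{equation}
for all real vectors $x$.
The first sum is over the edges, and $\bar x$ is the mean.
This follows from \cite{Bo} and the discrete Cheeger inequality.

\begin{Lemma}
\label{hub}
Let $Q$ be a planar square.
For every large even $n$, there is a surface $Q_n$ in $\R^3$, obtained by attaching handles to the interior of $Q$, with a bounded measurable metric which has the following properties.
Its area is at most $C$.
There is a linear functional $c_n$ on $H^1(Q_n)$ such that
\[
	\int_{Q_n} f^2 + \int_{\del Q} f^2 \le \frac{C}{n} \int_{Q_n} |\grad f|^2
\]
whenever $c_n(f)=0$.
The constant $C$ is independent of $n$.
\end{Lemma}

\begin{proof}
By scaling, assume $Q$ has side one.
Divide it into $n^2$ equal squares, indexed by the vertices of a graph satisfying \eqref{expander}.
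Remove three discs from each square, in a fixed pattern, and call what remains $S_v$.
For each edge $vv'$, join a hole of $S_v$ to a hole of $S_{v'}$ by a handle.
The handles can be embedded disjointly on one side of $Q$.
Give each $S_v$ its flat metric, and give each handle the metric of a flat cylinder of length $1/n$ which fits the holes.
The total area is bounded.

Let $B_{vv'}$ be the surface formed by gluing $S_v$ and $S_{v'}$ to their handle.
After scaling by $n$, we may take it to be one of finitely many connected surfaces.
Let $f_v$ be the mean of $f$ over $S_v$.
The Poincar\'e and trace inequalities give
\[
	(f_v-f_{v'})^2 + n^2 \int_{B_{vv'}} (f-f_v)^2 + n \int_{\del S_v} (f-f_v)^2 \le C \int_{B_{vv'}} |\grad f|^2 .
\]
Let $c_n(f)$ be the mean of the numbers $f_v$.
If it vanishes, then summing over the edges and using \eqref{expander} gives $\sum f_v^2 \le C \int |\grad f|^2$.
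Each $B_{vv'}$ has area at most $C/n^2$, and each $\del S_v$ has length at most $C/n$.
Summing once more proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lower}]
Let $\Sigma$ and $p_i$ be as in Lemma \ref{tubes}, and let $g_0$ be the induced metric.
Choose disjoint planar discs in $\Sigma$ of radius $b$ about the points $p_i$.
Choose $a$ so small compared to $b$ that the following holds.
For every $\delta$ in $(0,1)$, the disc of radius $b$ has a radial diffeomorphism with Lipschitz constant at most $1+\eta$, which is the identity near the boundary and is multiplication by $\delta$ on the disc of radius $a$.
Let $Q^i$ be a square centered at $p_i$ inside the disc of radius $a$.

Remove from $\Sigma$ a smaller disc about each $p_i$, contained in the interior of $Q^i$.
Lemma \ref{funnel} applies to the remaining surface.
Restrict the resulting metric $g$ to
\[
	N = \Sigma \setminus \bigcup_i Q^i .
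\]
By domain monotonicity, its first Dirichlet eigenvalue on $N$ is at least $\kappa^2$.
Replace each $Q^i$ by the surface $Q^i_n$ from Lemma \ref{hub}.
This gives a surface with boundary $\Gamma$ and a metric $g_n$ of area at most $Ce^{2\kappa r}$, where $C$ is independent of $\kappa$ and $n$.

We claim that $\liminf_{n \to \infty} \lambda_k(g_n) \ge \kappa^2$.
In the span of the first $k$ eigenfunctions, choose $f_n$ with $L^2$ norm one on which all $k-1$ functionals $c_n$ vanish.
Its energy is at most $\lambda_k(g_n)$.
Pass to a subsequence which realizes the lower limit, which we may assume is finite.
By Lemma \ref{hub}, the $L^2$ norms of $f_n$ on $Q^i_n$ and on $\del Q^i$ tend to zero.
So a further subsequence converges weakly on $N$ to a function in $H_0^1(N)$ with $L^2$ norm one.
The energy of this function is at least $\kappa^2$, which proves the claim.

Fix $n$ with $\lambda_k(g_n)>\kappa^2-1$.
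Embed the surface in $\R^3$ by using the radial diffeomorphisms on $N$, and the homothety of ratio $\delta$ about $p_i$ on $Q^i_n$.
For small $\delta$, the image is in $\cS$.
The induced metric is at most $(1+\eta)^2 g_0$ on $N$, and it is at most $g_n$ on each $Q^i_n$.
Therefore Lemma \ref{wrinkle} applies to the metric $(1+\eta)^2 g_n$, and it produces the required surface.
\end{proof}

\end{document}
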